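\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\mbR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\gL}{{\mathfrak L}}
\newcommand{\rest}{{\restriction}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\dep}{{\rm dep}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\act}{{\rm act}}

\begin{document}

\title{All possible values of the localization numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

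\begin{abstract}
The $n$--localization number is the least number of $n$--ary trees needed to
cover the Baire space. We show that every non-increasing sequence of
uncountable cardinals of $\bL$ is the sequence of localization numbers in a
cardinal preserving extension of $\bL$. In particular these numbers, and the
convexity number of a closed subset of $\mbR^3$, may equal $\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}
Newelski and Ros{\l}anowski \cite{NeRo93} said that a forcing notion has the
$n$--localization property if each new member of $\baire$ is a branch of an
old $n$--ary tree. The property serves to control the following cardinals,
and our aim is to find all their possible values.

\begin{definition}
Let $2\leq n<\omega$.
\begin{enumerate}
\item A tree is {\em $n$--ary\/} if none of its nodes has more than $n$
immediate successors. It is {\em bounded\/} if it is $k$--ary for some
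$k<\omega$.
\item $\gL_n$ is the least number of $n$--ary trees whose branches cover
$\baire$, and $\gL_n^-$ is the least number of $n$--ary trees whose branches
cover ${}^\omega(n+1)$.
\item $\gL_\omega$ is the least number of bounded trees whose branches cover
$\baire$.
\end{enumerate}
\end{definition}

Plainly $\gL_n^-\leq\gL_n$ and
\[2^{\aleph_0}\geq\gL_2\geq\gL_3\geq\ldots\geq\gL_\omega\geq\aleph_1.\]
Countable support (CS) iterations separate these cardinals by means of the
preservation theorems of Ros{\l}anowski \cite{Ro06}, of Ros{\l}anowski and
Stepr\={a}ns \cite{RoSt08} (for the $n$--Silver forcing $\bbS_n$) and of
Zapletal \cite{Za08} (for definable forcings). They give only the values
$\aleph_1$ and $\aleph_2$. Larger values come from CS products, as in
\cite{NeRo93}. The closest result to ours is that of Geschke and Kojman
\cite{GeKo02}: the sequence $\langle\gL_n^-:2\leq n<\omega\rangle$ may be any
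non-increasing sequence of cardinals {\em of uncountable cofinality}. They
also showed that $\gL^-_n$ is the convexity number of a closed set in
$\mbR^{n+1}$, that is, the least number of convex subsets which cover this
set.

We remove the assumption on cofinalities, and we prescribe $\gL_\omega$ as
well. Thus the displayed inequalities and K\"onig's theorem for
$2^{\aleph_0}$ are the only restrictions, see \ref{values}. Few cardinal
invariants of the continuum are known to admit countable cofinality. The main
examples are the covering number of the null ideal (Shelah \cite{Sh00}) and
the almost disjointness number (Brendle \cite{Br03}). Both were obtained by
ccc forcing, whereas our forcing has the Sacks property. We also get an
arbitrarily large gap between $\gL_\omega$ and $\min_{n<\omega}\gL_n$. For
the related constant prediction numbers, the gap $\aleph_1<\aleph_2$ was
obtained by iteration in Brendle and Shelah \cite{BrSh03}.

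To see why a product will not do, add $\aleph_\omega$ reals $c_\alpha$ by a CS
product of copies of $\bbS_3$. Given a countable set
$v\subseteq\aleph_\omega$, interleave the reals $c_\alpha$, $\alpha\in v$,
into one real. It avoids every binary tree whose support omits a member of
$v$. No family of $\aleph_\omega$ countable sets is cofinal in
$[\aleph_\omega]^{\aleph_0}$, so $\gL_2>\aleph_\omega$. At a limit stage of
an iteration things are different, since late coordinates may depend on early
ones and so separate the possible values of a new real (see the limit
argument in \cite{Ro06}). In this way a ternary choice made at one coordinate
can be announced beforehand, through two binary choices made at other
coordinates.

We will therefore let Silver reals depend on one another. If cardinals are to
be preserved, a countable set of coordinates may know about at most
$\aleph_1$ others. On the other hand, in every infinite set of coordinates we
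need all but finitely many members to be accessible to the rest, as in the
infinite hat puzzle (see \cite{HaTa08}). Iterations along a partial order, as
in Groszek and Jech \cite{GrJe91}, fail this demand on infinite antichains.
The following combinatorial result supplies the right pattern of dependence.
Here $\cK\rest u=\{w\cap u:w\in\cK\}$.

\begin{theorem}
\label{family}
Assume $\bV=\bL$ and let $\lambda$ be an uncountable cardinal. There is a
family $\cK\subseteq[\lambda]^{\leq\aleph_1}$ such that
\begin{enumerate}
\item[(a)] $\cK$ contains all finite subsets of $\lambda$ and is closed under
finite unions and intersections,
\item[(b)] every countable subset of $\lambda$ is included in a member of
$\cK$,
\item[(c)] if $u\subseteq\lambda$ is countable, then $\cK\rest u$ is countable
and contains no infinite strictly decreasing sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa=\lambda^{\aleph_0}$. By D.~Soukup and L.~Soukup \cite[Theorem
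8.1]{SoSo18}, GCH and the square principles yield a {\em sage Davies tree\/}
for $\kappa$. This is a sequence $\langle M_\xi:\xi<\kappa\rangle$ of
elementary submodels of a large $H(\chi)$ with the following properties.
\begin{itemize}
\item Each $M_\xi$ has size $\aleph_1$ and is countably closed, that is, it
contains all its countable subsets.
\item Every countable subset of $\kappa$ belongs to some $M_\xi$.
\item For each $\xi$, the set $\bigcup_{\zeta<\xi}M_\zeta$ is the union of a
countable family of countably closed elementary submodels.
\item $\langle M_\zeta:\zeta<\xi\rangle\in M_\xi$ for each $\xi$.
\end{itemize}
Let $\cK_0$ consist of the finite subsets of $\lambda$ and the sets
$\lambda\cap M_{\xi_0}\cap\ldots\cap M_{\xi_k}$, and let $\cK$ consist of the
finite unions of members of $\cK_0$. Only (c) needs a proof.

For a countable $u\subseteq\lambda$ put $\rk(u)=\min\{\xi:u\in M_\xi\}$. By
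countable closure, $b\subseteq u$ implies $\rk(b)\leq\rk(u)$. We claim that
\begin{enumerate}
\item[$(*)$] if $u\nsubseteq M_\xi$, then $\rk(u\cap M_\xi)<\rk(u)$.
\end{enumerate}
Otherwise $b=u\cap M_\xi$ and $u$ have the same rank $\zeta$. Since
$b\in M_\xi$ and $u\notin M_\xi$, we have $\zeta<\xi$. Now $M_\zeta$ is
definable from $b$ and $\langle M_\eta:\eta<\xi\rangle$, so
$M_\zeta\in M_\xi$. As $\omega_1\subseteq M_\xi$, we get
$u\subseteq M_\zeta\subseteq M_\xi$, a contradiction.

Next we show, by induction on $\zeta=\rk(u)$, that there are only countably
many sets $u\cap M_\xi$. Write $\bigcup_{\eta<\zeta}M_\eta=\bigcup_jN_j$ with
countably many countably closed models $N_j$. Each $u_j=u\cap N_j$ belongs to
$N_j$, so it has rank below $\zeta$. If $u\cap M_\xi\neq u$, then by $(*)$ it
belongs to some $N_j$, and so it equals $u_j\cap M_\xi$. The inductive
hypothesis applies. Hence $\cK\rest u$ is countable.

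If $b\supsetneq b'$ are infinite members of $\cK_0\rest u$, then
$b'\subseteq b\cap M_\xi\neq b$ for some $\xi$, so $\rk(b')<\rk(b)$.
Therefore $\cK_0\rest u$ is well founded. Finally, suppose that
$w_0\supsetneq w_1\supsetneq\ldots$ are in $\cK\rest u$, and pick
$\alpha_k\in w_k\setminus w_{k+1}$. Some member of $\cK_0\rest u$ contains
infinitely many $\alpha_k$. Let $b$ be a minimal one, and fix $k$ with
$\alpha_k\in b$. The set $w_{k+1}$ contains all $\alpha_j$ for $j>k$ and is a
finite union of members of $\cK_0\rest u$. For one of them, say $b'$, the set
$b\cap b'$ still contains infinitely many $\alpha_j$. It omits $\alpha_k$,
contradicting the minimality of $b$.
\end{proof}
\medskip

\noindent {\bf Notation:}\quad As in \cite{RoSt08}, $p\leq q$ means that $q$
is the stronger condition.
\begin{enumerate}
\item Trees are subtrees of ${}^{\omega>}\omega$, and $[T]$ is the set of
infinite branches of $T$. The set of trees carries the topology inherited
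from the Cantor space ${\mathcal P}({}^{\omega>}\omega)$.
\item Borel sets and continuous functions of the ground model are
reinterpreted in extensions without a change of name.
\item Two distinct members of $\cantor$ are adjacent in the graph $E_0$ if
they differ at finitely many places, and in the graph $G_1$ if they differ at
exactly one place. The {\em Borel chromatic number\/} $\chi_B$ of a graph is
the least number of Borel independent sets which cover its vertices. (See
Gaspar and Geschke \cite{GaGe22} for these invariants and their connection
with Silver forcing.)
\end{enumerate}

\section{Definitions and the result}
From now on the ground model satisfies $\bV=\bL$. We fix uncountable cardinals
\[\lambda=\lambda_1\geq\lambda_2\geq\lambda_3\geq\ldots\geq\lambda_\omega,\]
a partition $\langle I_n:1\leq n\leq\omega\rangle$ of $\lambda$ with
$|I_n|=\lambda_n$, and a family $\cK$ as in \ref{family}.

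\begin{definition}
\begin{enumerate}
\item For $1\leq n<\omega$ let $a_n\in\baire$ be constantly $n+1$. Let
$a_\omega:\omega\longrightarrow\omega\setminus 2$ take every value $m\geq 2$
infinitely often. Put $Z_n=\prod_{i<\omega}a_n(i)$ for $1\leq n\leq\omega$.
\item A {\em cube in $Z_n$\/} is a set
$\{d\in Z_n:d\rest(\omega\setminus Y)=d_0\rest(\omega\setminus Y)\}$, where
$d_0\in Z_n$ and each value of $a_n$ is taken infinitely often on $Y$.
\item A {\em cell\/} is a pair $x=(\alpha,i)\in\lambda\times\omega$. Its {\em
column\/} is $\alpha$. If $\alpha\in I_n$, then its {\em size\/} is
$a(x)=a_n(i)$ and its {\em kind\/} is the pair $(\alpha,a(x))$. A set of cells
is {\em rich\/} if it contains infinitely many cells of every kind.
\item For a set $X$ of cells let $\Omega_X=\prod_{x\in X}a(x)$, and let
$\Omega=\Omega_{\lambda\times\omega}$. For $z\in\Omega$ we write
$z_\alpha=\langle z(\alpha,i):i<\omega\rangle$.
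\end{enumerate}
\end{definition}

\begin{definition}
\label{forcing}
{\em A condition $p\in\bbP$\/} consists of a set $\fr(p)$ of {\em free\/}
cells and, for every other cell $x$, an equation $z(x)=p_x(z)$. Here the
function $p_x:\Omega\longrightarrow a(x)$ depends on a finite set of cells,
all of them free. The least such set is denoted by $\dep_p(x)$, and $x$ is
{\em constant\/} if this set is empty. We demand that
\begin{enumerate}
\item[$(\alpha)$] $\fr(p)$ is rich and contains all but countably many cells,
\item[$(\beta)$] in each column, all but finitely many non-free cells are
constant,
\item[$(\gamma)$] for each $w\in\cK$ the set
\[\ex_p(w)=\bigcup\big\{\dep_p(x):x\in(w\times\omega)\setminus\fr(p)\big\}
\setminus(w\times\omega)\]
is finite.
\end{enumerate}
Let $[p]\subseteq\Omega$ be the set of solutions of the equations of $p$. The
order is given by: $p\leq q$ if and only if $\fr(q)\subseteq\fr(p)$ and
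$[q]\subseteq[p]$.
\end{definition}

Each member of $\Omega_{\fr(p)}$ extends to exactly one solution, so $p$ is
determined by $\fr(p)$ and $[p]$. If only constant equations were allowed, we
would have a CS product of Silver forcings. Any given cell is made constant
by densely many conditions, so a generic filter $G$ determines a point
$c\in\Omega$. We say that a tree in $\bV[G]$ is {\em read from\/} a finite set
$s\subseteq\lambda$ if it equals $\Phi(c\rest(s\times\omega))$ for some
continuous function $\Phi\in\bV$.

\begin{theorem}
\label{main}
Let $G\subseteq\bbP$ be generic over $\bV$.
\begin{enumerate}
\item $\bbP$ is proper, satisfies the $\aleph_2$--chain condition and has the
Sacks property. Every member of $\baire\cap\bV[G]$ equals $F(c\rest X)$ for
some countable $X\in\bV$ and some continuous $F\in\bV$.
\item For every Borel set $B\subseteq\baire$ of $\bV[G]$ there is $w\in\cK$
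such that whenever $1\leq n\leq\omega$, $\alpha\in I_n\setminus w$ and
$c_\alpha\in B$, the set $B$ includes a cube in $Z_n$.
\item Let $2\leq n\leq\omega$. Every member of $\baire\cap\bV[G]$ is a branch
of a tree which is read from a finite subset of
$\bigcup_{n\leq k\leq\omega}I_k$ and which is $n$--ary (bounded, if
$n=\omega$).
\item Every member of $\cantor\cap\bV[G]$ is a branch of a tree $T$ which is
read from a finite subset of $\lambda$ and for which $[T]$ is an
$E_0$--independent subset of $\cantor$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{main} in Section 3. First we draw the conclusions.

\begin{corollary}
\label{values}
$\bbP$ preserves cardinals and cofinalities, and it forces that
\begin{enumerate}
\item $\gL_n=\gL^-_n=\lambda_n$ for $2\leq n<\omega$, and
$\gL_\omega=\lambda_\omega$,
\item $\chi_B(G_1)=\chi_B(E_0)=\lambda_1$,
\item $2^{\aleph_0}=\lambda_1$ if ${\rm cf}(\lambda_1)>\omega$, and
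$2^{\aleph_0}=\lambda_1^+$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Preservation follows from \ref{main}(1). By CH in $\bV$, at most $\aleph_1$
trees are read from a given finite set. The set
$\bigcup_{n\leq k\leq\omega}I_k$ has $\lambda_n$ finite subsets, so
\ref{main}(3,4) give the upper bounds in (1) and (2). For the lower bounds we
note that in $\bV[G]$, for $1\leq n\leq\omega$,
\begin{enumerate}
\item[$(\circledast)$] if $Z_n$ is covered by $\kappa<\lambda_n$ Borel sets,
then one of them includes a cube in $Z_n$.
\end{enumerate}
For countable $\kappa$ this is the familiar fact that a non-meager Borel
subset of $Z_n$ includes a cube. For uncountable $\kappa$, the sets $w$ given
by \ref{main}(2) have a union of size at most $\kappa$. Take $\alpha\in I_n$
outside this union, and consider a member of the cover which contains
$c_\alpha$.

A cube in $Z_1$ is not $G_1$--independent. For $2\leq n<\omega$ a cube in
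$Z_n$ is not covered by an $n$--ary tree, and a cube in $Z_\omega$ is not
covered by a bounded tree. This proves (1) and (2).

By \ref{main}(1) we have $2^{\aleph_0}\leq(\lambda_1^{\aleph_0})^{\bV}$, and
by (2) we have $2^{\aleph_0}\geq\lambda_1$. Now GCH in $\bV$ and K\"onig's
theorem give (3).
\end{proof}

\begin{corollary}
\label{omega}
It is consistent that the following statements hold together.
\begin{enumerate}
\item All the numbers $\gL_n$, $\gL^-_n$, $\gL_\omega$, $\chi_B(G_1)$ and
$\chi_B(E_0)$ equal $\aleph_\omega$.
\item For every $d\geq 3$, some closed subset of $\mbR^d$ has convexity number
$\aleph_\omega$.
\item Let $3\leq m<\omega$ and let $\cJ$ be any $\sigma$--ideal on
${}^\omega m$ which has a Borel base, contains $[T]$ for all binary trees
$T\subseteq{}^{\omega>}m$, and contains no cube. Then
${\rm cov}(\cJ)=\aleph_\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
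Let all $\lambda_n$ be $\aleph_\omega$ and apply \ref{values}. By
\cite{GeKo02}, for each $d\geq 3$ there is a closed subset of $\mbR^d$ with
convexity number $\gL^-_{d-1}$. In (3) we have ${\rm cov}(\cJ)\leq\gL_2$, and
$(\circledast)$ gives the converse inequality.
\end{proof}

Our method does not decide whether (2) is possible for $d=2$.

\section{Proof of Theorem {\protect\ref{main}}}

A countable set $u\subseteq\lambda$ {\em supports\/} a condition $p$ if all
non-free cells $x$ and all the sets $\dep_p(x)$ lie in $u\times\omega$. In
that case $\ex_p(w)=\ex_p(w\cap u)$, so $(\gamma)$ is a demand on the
countably many members of $\cK\rest u$. If we delete some equations of a
condition and declare their cells free, we again get a condition. We call it
a {\em subsystem\/} of the original one.

\begin{lemma}
\label{subst}
Let $p,r\in\bbP$. Suppose that $\fr(p)\cap\fr(r)$ is rich, and that
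$\{x\}\cup\dep_r(x)\subseteq\fr(p)$ for all $x\notin\fr(r)$. Then there is a
condition $p\wedge r$ with $\fr(p\wedge r)=\fr(p)\cap\fr(r)$ and
$[p\wedge r]=[p]\cap[r]$.
\end{lemma}

\begin{proof}
Keep the equations of $r$ and substitute them into those of $p$. Constant
cells stay constant, so $(\beta)$ holds. The set $\ex_{p\wedge r}(w)$ is
included in the union of $\ex_r(w)$, $\ex_p(w)$ and the sets $\dep_r(y)$ for
$y\in\ex_p(w)\setminus\fr(r)$. This gives $(\gamma)$.
\end{proof}

In particular, if $E\subseteq\fr(p)$ is finite and $\sigma\in\Omega_E$, we may
add the constant equations $z\rest E=\sigma$ to $p$. The result is denoted by
$p*\sigma$. The family $\{p*\sigma:\sigma\in\Omega_E\}$ is predense above $p$,
because in any stronger condition all cells of $E$ become constant once
finitely many free cells are given values. The same argument, applied to
$\{x\}\cup\dep_p(x)$, shows that $c\in[p]$ for all $p\in G$. It follows that
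$p*(c\rest E)\in G$ whenever $p\in G$.

Say that $p$ is {\em tight at $w$\/} if $\ex_p(w)=\emptyset$ and, in the case
$|w|=1$, all non-free cells in $w\times\omega$ are constant. By $(\beta)$ and
$(\gamma)$, for any finitely many members of $\cK$ there is a condition
$p*\sigma$ which is tight at all of them. If $u$ supports $p$, the same is
true for members of $\cK\rest u$, and $\sigma$ need only involve cells of
$u\times\omega$. Tightness passes to subsystems.

\begin{lemma}
\label{fusion}
Let $N\prec H(\chi)$ be countable with $\bbP,p\in N$, and put
$u=N\cap\lambda$. Let $D_k\in N$ be open and dense above $p$, for $k<\omega$.
Then there are a condition $q\geq p$ supported by $u$ and finite sets
$E_k\subseteq\fr(q)\cap(u\times\omega)$ such that for every
$\sigma\in\Omega_{E_k}$ the condition $q*\sigma$ is stronger than a member of
$D_k\cap N$.
\end{lemma}

\begin{proof}
All conditions in $N$ are supported by $u$. List $u\times\omega$ as
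$\{x_k:k<\omega\}$, list the kinds of these cells, and write $\cK\rest u$ as
an increasing union of finite families $\cC_k$. We choose conditions
$p=p_0\leq p_1\leq\ldots$ in $N$ and increasing finite sets
$E_k\subseteq\fr(p_{k+1})$.

Given $p_k$, let $E_k\subseteq\fr(p_k)\cap(u\times\omega)$ be a finite set
which includes the previous ones and contains $k$ cells of each of the first
$k$ kinds. We also demand that $x_k\in E_k$ if $x_k$ is free in $p_k$, and
that $\dep_{p_k}(x_k)\subseteq E_k$ otherwise.

We pass from $p_k$ to $p_{k+1}$ in finitely many steps, one for each
$\sigma\in\Omega_{E_k}$. Let $p'\in N$ be the current condition, with
$E_k\subseteq\fr(p')$. Pick $p^*\in D_k\cap N$ above $p'*\sigma$. After a
finite strengthening, which keeps us in $D_k\cap N$, it is tight at all
members of $\cC_k$. Let $r$ be the subsystem of $p^*$ formed by the equations
for the cells in $\fr(p')\setminus(E_k\cup\fr(p^*))$. The next condition is
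$p'\wedge r$. Its set of free cells is $\fr(p^*)\cup E_k$, and
$(p'\wedge r)*\sigma=p^*$.

Since each $r$ is tight, an induction on the steps shows the following.
\begin{enumerate}
\item[$(\boxtimes)_0$] Let $w\in\cC_k$ and let $y\in w\times\omega$ be free in
$p_k$. In each later condition, $y$ is either free or depends only on cells
of $w\times\omega$. If $|w|=1$, then it is either free or constant.
\end{enumerate}

The cells of $E_k$ stay free forever. So $x_k$ is either free in all the
$p_j$, or has one and the same equation in all $p_j$ for $j\geq k$. Let $q$
consist of these final equations. Any finitely many cells have the same
description in $q$ and in almost all $p_j$, and hence $[q]=\bigcap_j[p_j]$.
The choice of the $E_k$ gives $(\alpha)$. If $\{\alpha\}\in\cC_k$, then by
$(\boxtimes)_0$ each non-free, non-constant cell of $q$ in column $\alpha$ was
already such in $p_k$. This gives $(\beta)$. If $w\in\cC_k$, then by
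$(\boxtimes)_0$ the set $\ex_q(w)$ is included in the union of
$\ex_{p_k}(w)$ and the sets $\dep_q(y)$ for
$y\in\ex_{p_k}(w)\setminus\fr(q)$. This gives $(\gamma)$. So $q$ is a
condition above all the $p_k$, and each $q*\sigma$ is above the corresponding
$p^*$.
\end{proof}
\medskip

\noindent{\bf Proof of (1).}\quad Properness follows from \ref{fusion},
applied to a list of all open dense sets in $N$. If instead $D_k$ consists of
the conditions which decide the $k$-th value of a name $\dot f$ for a member
of $\baire$, we obtain:
\begin{enumerate}
\item[$(\boxtimes)_1$] Above every condition there is a condition $q$,
supported by a countably infinite set $u$, such that for
$X=\fr(q)\cap(u\times\omega)$ and some continuous
$F:\Omega_X\longrightarrow\baire$ we have $q\Vdash\dot f=F(c\rest X)$.
\end{enumerate}
Whenever we use $(\boxtimes)_1$, we let
$\langle(\beta_k,m_k):k<\omega\rangle$ list the kinds of the cells of $X$,
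each kind infinitely often.

For the Sacks property, let $h\in\baire$ be positive and tend to infinity.
Choose increasing $\ell_k$ such that $h(j)\geq m_0\cdots m_k$ for
$j\geq\ell_k$. By compactness, $F(z)\rest\ell_k$ depends on finitely many
cells. Pick distinct cells $y_k\in X$ of kind $(\beta_k,m_k)$, with $y_k$
outside this finite set, and give all other cells of $X$ the value $0$. The
resulting condition leaves at most $h(j)$ possibilities for $\dot f(j)$.

For the chain condition, let $p_\xi$ be supported by $u_\xi$, for
$\xi<\omega_2$. By CH we may assume that the $u_\xi$ form a $\Delta$--system
with root $R$. Take $w\in\cK$ including $R$. As $|w|\leq\aleph_1$, we may
assume that $u_\xi\cap w=R$ for all $\xi$. Strengthen each $p_\xi$, keeping
its support, so that it is tight at $w$. Now its equations for cells of
$R\times\omega$ mention only cells of $R\times\omega$. By CH there are
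$\xi\neq\zeta$ such that $p_\xi$ and $p_\zeta$ have the same free cells and
the same equations in $R\times\omega$. Let $r$ be the subsystem formed by the
remaining equations of $p_\zeta$. Then $p_\xi\wedge r$ is defined, and it is
above both $p_\xi$ and $p_\zeta$.
\medskip

\noindent{\bf Proof of (2).}\quad First we show:
\begin{enumerate}
\item[$(\boxtimes)_2$] If $A\subseteq\Omega$ is a Borel set determined by
countably many cells, then densely many $r\in\bbP$ satisfy $[r]\subseteq A$ or
$[r]\cap A=\emptyset$.
\end{enumerate}
This is clear for clopen sets, and it passes to complements. Suppose that it
holds for sets $A_k$, and let $A=\bigcup_kA_k$ and $p\in\bbP$. If no
$r\geq p$ satisfies $[r]\subseteq A$, then each set
$D_k=\{r:[r]\cap A_k=\emptyset\}$ is open and dense above $p$. The condition
$q$ given by \ref{fusion} then satisfies $[q]\cap A=\emptyset$, since
$[q]=\bigcup\{[q*\sigma]:\sigma\in\Omega_{E_k}\}$ for every $k$. Note that
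both alternatives in $(\boxtimes)_2$ are $\Pi^1_1$ statements about a
countable product, so they persist to $\bV[G]$.

Let $B$ be a Borel set of $\bV[G]$. As $\omega_1$ is preserved,
$B=\{d:(f,d)\in U\}$ for some $f\in\baire\cap\bV[G]$ and some Borel set $U$ of
$\bV$ which is universal for a Borel class. Write $f=F(c\rest X)$ as in (1),
and take $w\in\cK$ with $X\subseteq w\times\omega$. Suppose that
$\alpha\in I_n\setminus w$ and $c_\alpha\in B$. Put
\[A=\big\{z\in\Omega:\big(F(z\rest X),z_\alpha\big)\in U\big\}.\]
By density there is $r\in G$ which is tight at $w$ and at $\{\alpha\}$ and
satisfies one of the alternatives of $(\boxtimes)_2$. Since $c\in[r]\cap A$,
we have $[r]\subseteq A$.

Change $c$ in any way on the free cells of $r$ in column $\alpha$, keep its
values on the other free cells, and let $c'\in[r]$ be the resulting solution.
By tightness, $c'$ agrees with $c$ on $w\times\omega$ and on the non-free
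cells of column $\alpha$. In particular $F(c'\rest X)=f$, and hence
$c'_\alpha\in B$. The sequences $c'_\alpha$ obtained in this way form a cube
in $Z_n$.
\medskip

\noindent{\bf Preparation for (3) and (4).}\quad Fix a name $\dot f$ and
$q,u,X,F$ as in $(\boxtimes)_1$. By density it suffices to find a condition
above $q$ which forces the required statement about $\dot f$. List $X$ as
$\{x_k:k<\omega\}$ and write $\cK\rest u$ as an increasing union of finite
families $\cC_k$. For $\beta,\gamma\in u$, say that $\gamma$ is {\em $k$--above
$\beta$\/} if $\gamma\neq\beta$ and every member of $\cC_k$ which contains
$\gamma$ also contains $\beta$. Our conditions will be built as follows.
\begin{enumerate}
\item[$(\boxtimes)_3$] Let $y_k\in X$ be distinct cells, with $y_k$ of kind
$(\beta_k,m_k)$. Suppose that equations for all the other cells of $X$ are
introduced in $\omega$ stages, finitely many at each stage. Suppose also that
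each non-constant equation of stage $k$ makes a cell $x$ a function of a
single cell $y_j$, where the column of $x$ is $k$--above $\beta_j$. Then these
equations form a condition $r$, and $q\wedge r$ is defined.
\end{enumerate}
Indeed, once $\{\gamma\}\in\cC_k$, no more non-constant equations appear in
column $\gamma$. Once $w\in\cC_k$, no more cells enter $\ex_r(w)$. Richness is
ensured by the cells $y_k$.

By \ref{family}, every $v\subseteq u$ has a least superset $\overline{v}$ in
$\cK\rest u$. An {\em assignment\/} is a member of $\Omega_E$ for a finite
$E\subseteq X$. For an assignment $\sigma$ let
$[\sigma]=\{z\in\Omega_X:\sigma\subseteq z\}$. Let $\act(\sigma)$ be the set
of those $\gamma\in u$ for which there are $z,z'\in[\sigma]$ which differ in a
single cell, lying in column $\gamma$, and satisfy $F(z)\neq F(z')$. This set
can only shrink when $\sigma$ is extended. By \ref{family}(c) we may fix an
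assignment $\rho$ for which $C=\overline{\act(\rho)}$ is minimal. Then
\[\overline{\act(\sigma)}=C\quad\mbox{ for every assignment }
\sigma\supseteq\rho.\]
Changing one cell at a time and using continuity, we see that on $[\rho]$ the
function $F$ depends only on the cells in $C\times\omega$. Put
\[s_0=\big\{\beta\in C:\beta\notin\overline{C\setminus\{\beta\}}\big\}.\]
For $\beta\in s_0$ we have $C\setminus\{\beta\}\in\cK\rest u$. If $s_0$ were
infinite, intersections of these sets would form an infinite strictly
decreasing sequence. So {\em $s_0$ is finite}. The next lemma lets us report a
choice made in any other column of $C$ through a cell to which $F$ is
sensitive.

\begin{lemma}
\label{report}
Let $\beta\in C\setminus s_0$ and $k<\omega$, and let $\sigma\supseteq\rho$ be
an assignment. There are $z,z'\in[\sigma]$ with $F(z)\neq F(z')$ which differ
in a single cell, whose column is $k$--above $\beta$.
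\end{lemma}

\begin{proof}
Let $w$ be the union of the members of $\cC_k$ which omit $\beta$. If
$\act(\sigma)\subseteq w\cup\{\beta\}$, then $C\subseteq w\cup\{\beta\}$. So
$\overline{C\setminus\{\beta\}}\subseteq w$, and $\beta\in s_0$, a
contradiction. Hence some $\gamma\in\act(\sigma)$ lies outside
$w\cup\{\beta\}$. Such a $\gamma$ is $k$--above $\beta$.
\end{proof}
\medskip

\noindent{\bf Proof of (3).}\quad Let $2\leq n<\omega$ and
$s=s_0\cap\bigcup_{n\leq k\leq\omega}I_k$. We will force that $\dot f$ is a
branch of an $n$--ary tree read from $s$. This also settles the case of
bounded trees, since $s\subseteq I_\omega$ when $n$ is large enough.

Call two assignments $\sigma,\sigma'$ with a common domain $E$ {\em
equivalent\/} if $F(\sigma\cup z)=F(\sigma'\cup z)$ for all
$z\in\Omega_{X\setminus E}$. Call them {\em separated\/} if they decide
incomparable initial segments of $F$. Both relations persist when $\sigma$ and
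$\sigma'$ are extended by the same assignment. Inequivalent assignments become
separated after a suitable common extension. This dichotomy is the idea behind
\cite[Theorem 1.2]{RoSt08}.

By induction on $k$ we choose pairwise disjoint finite sets
$B_k\subseteq X\setminus\Dom(\rho)$, cells $y_k\in B_k$ of kind
$(\beta_k,m_k)$, assignments $\tau^k_v\in\Omega_{B_k}$ for $v<m_k$, and
integers $0=\ell_0<\ell_1<\ldots$. A {\em node of level $k$\/} is an
assignment of the form
\[\rho\cup\tau^0_{v_0}\cup\ldots\cup\tau^{k-1}_{v_{k-1}}.\]
The demands are these.
\begin{enumerate}
\item[$(\boxtimes)_4$] $x_k\in\Dom(\rho)\cup B_0\cup\ldots\cup B_k$, and
$\tau^k_v(y_k)=v$ for $v<m_k$.
\item[$(\boxtimes)_5$] If $x\in B_k\setminus\{y_k\}$ and $\tau^k_v(x)$ depends
on $v$, then the column of $x$ is $k$--above $\beta_k$.
\item[$(\boxtimes)_6$] Each node $\sigma$ of level $k$ decides the first
$\ell_k$ values of $F$; we call this sequence $t(\sigma)$. Nodes of level $k$
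with the same value of $t$ are equivalent.
\item[$(\boxtimes)_7$] If $\beta_k\notin s$ and $\sigma$ is a node of level
$k$, then the sequences $t(\sigma\cup\tau^k_v)$, $v<m_k$, generate an $n$--ary
tree.
\end{enumerate}

At stage $k$ we write $m=m_k$. We start with empty assignments
$\tau_0,\ldots,\tau_{m-1}$ and extend them repeatedly. They will always have a
common domain, disjoint from that of the nodes of level $k$.
\medskip

\noindent{\sc Step A.}\quad This step is performed only if
$\beta_k\in C\setminus s_0$. It has rounds $v=0,\ldots,m-2$. At the start of
round $v$ we have $\tau_v=\ldots=\tau_{m-1}$, and throughout the round we keep
$\tau_{v+1}=\ldots=\tau_{m-1}$.

In round $v$ we consider the nodes $\sigma$ of level $k$ one after another.
Apply \ref{report} to $\beta_k$, $k$ and the current $\sigma\cup\tau_v$, and
get $z,z'$ which differ in a single cell $x$. Let $z''$ be $z$ with $\tau_v$
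replaced by $\tau_{v+1}$. Choose $z^*\in\{z,z'\}$ with $F(z^*)\neq F(z'')$.
Take a finite set $E$ of unused cells, with $x\in E$, so large that
\[\sigma\cup\tau_v\cup(z^*\rest E)\quad\mbox{ and }\quad
\sigma\cup\tau_{v+1}\cup(z\rest E)\]
are separated. Extend $\tau_v$ by $z^*\rest E$, and extend all the other
$\tau_j$ by $z\rest E$. The only new cell at which they may differ is $x$, so
$(\boxtimes)_5$ is respected.

Let $v<v'<v''<m$ and let $\sigma$ be a node of level $k$. At the end of round
$v$, the assignments $\sigma\cup\tau_{v'}$ and $\sigma\cup\tau_{v''}$ are
equal, and they are separated from $\sigma\cup\tau_v$. So, however the three
assignments are extended later, the three values of $F$ cannot pass through
three different immediate successors of one finite sequence.
\medskip

\noindent{\sc Step B.}\quad Pick an unused cell $y_k\in X$ of kind
$(\beta_k,m_k)$ and put $\tau_v(y_k)=v$ for $v<m$.
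\medskip

\noindent{\sc Step C.}\quad From now on all the $\tau_v$ are extended in the
same way. First give $x_k$ a value, if it is still unused. Then run through
all pairs of assignments of the form $\sigma\cup\tau_v$, where $\sigma$ is a
node of level $k$ and $v<m$. If a pair is inequivalent when its turn comes,
extend so as to separate it. Let $\ell_{k+1}>\ell_k$ exceed the lengths of the
initial segments which witness the separations made at this stage. Extend once
more, so that each $\sigma\cup\tau_v$ decides the first $\ell_{k+1}$ values of
$F$. The resulting assignments are the $\tau^k_v$, and their domain is $B_k$.
\medskip

Demands $(\boxtimes)_4$--$(\boxtimes)_6$ hold by construction. For
$(\boxtimes)_7$ there are three cases. If $\beta_k\in C\setminus s_0$, the
tree in question is binary by Step A. If $\beta_k\in s_0\setminus s$, then
$m_k\leq n$. If $\beta_k\notin C$, then the $\tau^k_v$ differ only at $y_k$,
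on which $F\rest[\rho]$ does not depend, so all the sequences
$t(\sigma\cup\tau^k_v)$ coincide.

Let $r$ consist of the equations $z\rest\Dom(\rho)=\rho$ and
$z(x)=\tau^k_{z(y_k)}(x)$ for $x\in B_k\setminus\{y_k\}$. By $(\boxtimes)_3$,
$q\wedge r$ is a condition. For $e\in\Omega_{s\times\omega}$, say that a node
$\rho\cup\tau^0_{v_0}\cup\ldots\cup\tau^{k-1}_{v_{k-1}}$ {\em follows $e$\/}
if $v_j=e(y_j)$ for all $j<k$ with $\beta_j\in s$. Let $T_e$ be the tree
generated by the sequences $t(\sigma)$ for nodes $\sigma$ which follow $e$.
Its first $\ell_k$ levels depend on finitely many values of $e$, so the map
$e\mapsto T_e$ is continuous. Clearly
\[q\wedge r\Vdash\dot f\in[T_{c\rest(s\times\omega)}].\]

It remains to see that every $T_e$ is $n$--ary. Let $\eta\in T_e$ have length
in $[\ell_k,\ell_{k+1})$. Each immediate successor of $\eta$ is an initial
segment of some $t(\sigma\cup\tau^k_v)$, where $\sigma\cup\tau^k_v$ follows
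$e$ and $\sigma$ is a node of level $k$ with $t(\sigma)=\eta\rest\ell_k$. All
such $\sigma$ are equivalent by $(\boxtimes)_6$, so $t(\sigma\cup\tau^k_v)$
depends only on $v$. If $\beta_k\in s$, then $v$ is fixed by $e$, and $\eta$
has one immediate successor. Otherwise it has at most $n$, by
$(\boxtimes)_7$.
\medskip

\noindent{\bf Proof of (4).}\quad Now $\dot f$ names a member of $\cantor$,
and we may assume that $F$ maps into $\cantor$. We build a condition $r$ as in
$(\boxtimes)_3$, starting from the equations $z\rest\Dom(\rho)=\rho$. At any
moment finitely many cells have been used. The equations extend each
assignment $b$ on the cells $y_j$ chosen so far to an assignment $\hat b$ on
all used cells.

At stage $k$, pick an unused cell $y_k$ of kind $(\beta_k,m_k)$. Add finitely
many constant equations so that $x_k$ is used and each $\hat b$ decides the
first $k$ values of $F$. Then run through all triples $(j,b,b')$ such that
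$j\leq k$, $\beta_j\in C\setminus s_0$, $b,b'\in\Omega_{\{y_0,\ldots,y_k\}}$
and $b(y_j)\neq b'(y_j)$.

Given such a triple, apply \ref{report} to $\beta_j$, $k$ and the current
$\hat b$. We get $z,z'$ which differ in a single cell $x$, and an $i$ with
$F(z)(i)\neq F(z')(i)$. Necessarily $i\geq k$. Let $z''$ be $z$ with $\hat b$
replaced by $\hat b'$, and choose $z^*\in\{z,z'\}$ with
$F(z^*)(i)\neq F(z'')(i)$. Add the equation which gives $x$ the value
$z^*(x)$ when $y_j$ has the value $b(y_j)$, and the value $z(x)$ otherwise.
Make finitely many further cells constant, with their values in $z$, so that
the new $\hat b$ and $\hat b'$ decide the $i$-th value of $F$. They decide it
differently.

This completes the description of $r$. For $e\in\Omega_{s_0\times\omega}$ let
$T_e$ be the tree of the compact set
\[\big\{F(z\rest X):z\in[r]\mbox{ and }z(y_j)=e(y_j)\mbox{ whenever }
\beta_j\in s_0\big\}.\]
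Each initial segment of $F(z\rest X)$ is determined by finitely many of the
values $z(y_j)$, so $e\mapsto T_e$ is continuous. Also, $q\wedge r$ forces
that $\dot f\in[T_{c\rest(s_0\times\omega)}]$.

Finally, consider two points $z,z'\in[r]$ which contribute to the same $T_e$.
If they agree at all $y_j$ with $\beta_j\in C\setminus s_0$, then within $X$
they can differ only at cells $y_j$ with $\beta_j\notin C$. Hence
$F(z\rest X)=F(z'\rest X)$. Otherwise they differ at some $y_j$ with
$\beta_j\in C\setminus s_0$, and for every $k\geq j$ stage $k$ provides a
place $i\geq k$ at which $F(z\rest X)$ and $F(z'\rest X)$ differ. So $[T_e]$
is $E_0$--independent, and Theorem \ref{main} is proved. \qed

\end{document}
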